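\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Eren}{\mathrm{E}_{\mathrm{ren}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\newcommand{\geucl}{g_{\mathrm{Eucl}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Random harmonic maps into spheres: a short proof]
{A short proof of Song's theorem on\\ random harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Song proved that, along a strongly convergent sequence of unitary
representations of the fundamental group of a punctured Riemann surface $S$
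with $\chi(S)<0$, the renormalized energy tends to $\frac{\pi}{4}|\chi(S)|$,
and the metrics induced by the minimizing maps into spheres tend smoothly to
one eighth of the hyperbolic metric. We give a short, self-contained proof of
the full statement. The energy is bounded from above by one explicit map, and
from below by a heat kernel inequality. Differentiating this inequality then
determines the limit metric. The proof needs no limit map into a Hilbert
sphere, no $C^*$-algebra theory, and no representation theory of
$\mathrm{PSL}_2(\mathbb{R})$.
\end{abstract}

\maketitle

\section*{Introduction}

Harmonic maps into nonpositively curved manifolds, whose theory goes back to
J.~Eells and J.~Sampson \cite{ES64}, owe their rigidity to the convexity of
the energy. For maps into round spheres there is no such convexity. A.~Song
\cite{Song} discovered that rigidity nevertheless returns in high dimensions:
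an energy minimizing map which is equivariant under a large random unitary
representation induces an almost hyperbolic metric. His proof passes to a
limit in a Hilbert sphere, and compares that limit with a model minimal
surface coming from the principal series of $\mathrm{PSL}_2(\mathbb{R})$.

\emph{Can the hyperbolic metric be read off from the energy bounds alone?}
We show that it can. This, together with direct proofs of the two energy
bounds, reduces the theorem to a few pages.

\subsection{Renormalized energy and harmonic representatives}
Throughout, $S$ is the complement of a finite, possibly empty, set of
punctures in a closed Riemann surface, and $\chi(S)<0$. By uniformization and
Gauss--Bonnet, $S$ carries a unique complete conformal hyperbolic metric
$\ghyp$, of area
$$A:=2\pi|\chi(S)|.$$
We write $S=\Gamma\backslash\HH$, where $\HH$ is the hyperbolic plane and
$\Gamma=\pi_1(S)$. Norms and integrals refer to $\ghyp$ unless we say
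otherwise.

Given $\rho:\Gamma\to U(N)$, a map $u:\HH\to\mathbb{C}^N$ is
\emph{$\rho$-equivariant} if $u(\gamma x)=\rho(\gamma)u(x)$ for all
$\gamma,x$. Then $|du|^2$ and $u^*\geucl$ descend to $S$, and for
$K\subset S$ we set
$$\E(u;K):=\frac12\int_K|du|^2.$$
This quantity depends only on the conformal class of the metric.

Fix disjoint punctured neighborhoods $C_p$ of the punctures $p$, and conformal
coordinates $z_p$ identifying each of them with the punctured unit disk. (In
\cite{Song} the $C_p$ are the cusps of area one. Any choice will do.) For
$r\in(0,1)$, let $S_r$ be the compact set $S\setminus\bigcup_p\{|z_p|<r\}$.
If $c_p\in\Gamma$ represents a simple loop around $p$, put
$$\ell_\rho(p):=\min_{v\in\mathbb{S}^{2N-1}}
\dist_{\mathbb{S}^{2N-1}}\big(v,\rho(c_p)v\big),\qquad
L(\rho):=\frac1{4\pi}\sum_p\ell_\rho(p)^2.$$
The \emph{renormalized energy} of a smooth $\rho$-equivariant map
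$u:\HH\to\mathbb{S}^{2N-1}$ is
\begin{equation}\label{eq:eren}
\Eren(u):=\liminf_{r\to0}\Big[\E(u;S_r)-L(\rho)\log\frac1r\Big].
\end{equation}
Its infimum over all such $u$ is denoted by $\Eren(S,\rho)$, and a map
attaining the infimum is a \emph{harmonic representative} of $(S,\rho)$. These
definitions are those of \cite{Song}, which builds on \cite{BBH94,MRVS22}.
When $S$ is closed, $S_r=S$, $L(\rho)=0$, and $\Eren$ is the ordinary energy.

\subsection{Main result}
Let $\lambda$ be the left regular representation of $\Gamma$ on
$\ell^2(\Gamma)$, so that $\lambda(\gamma)\delta_\beta=\delta_{\gamma\beta}$.
Representations $\rho_j:\Gamma\to U(N_j)$ are said to \emph{converge strongly}
if the operator norms satisfy
$$\|\rho_j(q)\|\to\|\lambda(q)\|\quad\text{for every }q\in\mathbb{C}[\Gamma].$$
For instance, Haar random representations of a free group do so almost surely
\cite{CM14}. See \cite{HT05,BC19,LM25} for other examples. We prove
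\cite[Theorem 0.4]{Song}:

\begin{thm}[Song]\label{thm:main}
Suppose that $\rho_j:\Gamma\to U(N_j)$ converges strongly. Then
$$\lim_{j\to\infty}\Eren(S,\rho_j)=\frac{\pi}{4}|\chi(S)|=\frac A8.$$
Moreover, for any choice of harmonic representatives $\psi_j$ of
$(S,\rho_j)$,
$$\psi_j^*\geucl\to\frac18\ghyp
\quad\text{in $C^\infty$ on compact subsets of $S$.}$$
\end{thm}

\subsection{Related work and comments}
In \cite{Song}, the upper bound on the energy rests on the irreducibility of
the boundary representation of $\Gamma$ \cite{CS91}, on an approximation
theorem for equivariant maps under weak containment, and on a technical
extension lemma in the cusps. Section \ref{sec:upper} replaces all three by
formula \eqref{eq:competitor}. The rest of Song's proof constructs a limit map
and a limit representation, invokes the $C^*$-simplicity of $\Gamma$, and
applies a rigidity theorem in Hilbert spheres \cite[Corollary 2.4]{Song}. None
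of these appears here. In exchange, we do not recover the infinite dimensional
results of \cite{Song}, which are of independent interest.

The later treatments that we know follow Song's route. It is sketched in
R.~van Handel's survey \cite{vH25}. M.~Ancona, F.~Labourie, A.~Roig-Sanchis
and J.~Toulisse \cite{ALRT25} adapt it to orbifolds. R.~Caniato, X.~Li and
A.~Song \cite{CLS25} determine the limit surface extrinsically, in part by
completing a square in a crossed product $C^*$-algebra. Both of these papers
take \cite[Corollary 2.4]{Song} as an input.

Several of our ingredients are known, although we prove them all:

\noindent--\emph{Punctures and test functions:} parts (1) and (3) of Lemma
\ref{lem:cusp}, with their proofs, are \cite[Lemmas 1.5 and 4.3]{Song}; see
also \cite{MRVS22}. The functions in Lemma \ref{lem:partition} are truncations
of those in \cite[Theorem 1.12]{Song}, which come from the work of G.~Besson,
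G.~Courtois and S.~Gallot \cite{BCG91}.

\noindent--\emph{Averaging:} inequality \eqref{eq:powers} is the averaging
argument of R.~Powers \cite{Powers75}, in the geometric form due to
P.~de~la~Harpe \cite{dlH85}. Testing such averages on an eigenvector is a
familiar device in the study of extensions of pure states \cite{Anderson79}.
Lemma \ref{lem:orbit} is a close relative of the fact that strong convergence
implies convergence of traces \cite[Lemma 6.1]{LM25}.

\noindent--\emph{Spectral gaps:} Proposition \ref{prop:gap} is a local form of
the spectral gap theorem of W.~Hide and M.~Magee \cite{HM23}, extended to flat
bundles in \cite{Zargar22,Hide23}. Magee observed that such results give the
lower bound on the energy when no renormalization is needed
\cite[Remark 4.5]{Song}. W.~Hide, J.~Moy and F.~Naud \cite{HMN25} combined
strong convergence with the heat kernel. Here we let the time tend to
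infinity, which removes the usual need for matrix coefficients.

\noindent--\emph{Harmonic maps:} Lemma \ref{lem:reg} is the
$\varepsilon$-regularity theorem of J.~Sacks and K.~Uhlenbeck \cite{SU81},
with the dimension-free constants noted in \cite{KS20} and
\cite[Theorem 1.8]{Song}. Its proof uses the standard point selection of
\cite{Schoen84}. Concentration of energy is also excluded by means of a sharp
lower bound in \cite{ALRT25}. Deducing conformality from a variation of the
conformal structure is classical \cite{SU81}, and is a step in \cite{Song} too.

\subsection{Outline of the proof}
\mbox{}

\emph{Step 1 (Upper bound):} For a suitable hyperbolic element $a\in\Gamma$,
any eigenvector of $\rho_j(a)$ has an almost orthonormal orbit on a prescribed
finite subset of $\Gamma$. Summing this orbit against a partition of unity
gives an equivariant map with norm close to $1$ and with $|du|^2$ at most
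about $\frac14$. In the cusps, we rotate it by a right angle onto an
eigenvector of $\rho_j(c_p)$.

\emph{Step 2 (Lower bound):} The heat semigroup of $\HH$ decays like
$e^{-t/4}$. By strong convergence, this forces
$$\liminf_{j\to\infty}\int_S\eta^2|d\psi_j|^2\geq
\frac14\int_S\eta^2-\int_S|d\eta|^2\qquad\text{for all }\eta\in C_c^\infty(S),$$
and the same is true after deforming the conformal structure of $S$.

\emph{Step 3 (Two variations):} By Step 1, this inequality becomes an equality
as $\eta\to1$. Varying $\eta$ gives $|d\psi_j|^2\to\frac14$ weakly, which
yields smooth compactness and fixes the trace of the limit metric. Varying the
conformal structure shows that its trace-free part vanishes.

\subsection{Organization of the paper}
\mbox{}

\noindent-- \textbf{Section \ref{sec:cusps}:} Elementary facts about the
punctures.\\
-- \textbf{Section \ref{sec:upper}:} Almost orthonormal orbits; the upper
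bound.\\
-- \textbf{Section \ref{sec:lower}:} The heat kernel inequality; the lower
bound.\\
-- \textbf{Section \ref{sec:proof}:} Proof of Theorem \ref{thm:main}.

From now on, $\rho_j:\Gamma\to U(N_j)$ is a strongly convergent sequence, and
$\mathbf{D}\subset\HH$ is a Dirichlet fundamental domain for $\Gamma$.
Hermitian products are linear in the first variable.

\section{Renormalized energy near the punctures}\label{sec:cusps}

Write $z_p=e^{-s+i\theta}$. One component of the preimage of $C_p$ in $\HH$ is
then conformally the half-plane $\{(\theta,s):s>0\}$, and we may assume that
$c_p$ generates its stabilizer and acts by $\theta\mapsto\theta+2\pi$.

Fix a smooth function $b:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$. For $k\geq1$, define $\eta_k\in C_c^\infty(S)$ to be
$b(s/k)$ on each $C_p$, and $1$ elsewhere. Then
\begin{equation}\label{eq:cutoff}
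\eta_k=1\text{ on }S_{e^{-k}},\qquad
\eta_k=0\text{ outside }S_{e^{-2k}},\qquad
\int_S|d\eta_k|^2=O(1/k).
\end{equation}

\begin{lem}\label{lem:cusp}
\begin{enumerate}
\item For every smooth $\rho_j$-equivariant $u:\HH\to\mathbb{S}^{2N_j-1}$ and
every $r\in(0,1)$,
$$\E(u;S_r)\leq\Eren(u)+L(\rho_j)\log\frac1r.$$
\item Over $\bigcup_pC_p$ there is a smooth $\rho_j$-equivariant map $w_j$ to
$\mathbb{S}^{2N_j-1}$ such that
$$\E(w_j;S_{r'}\setminus S_r)=L(\rho_j)\log\frac r{r'}
\quad\text{for }0<r'<r<1.$$
On the half-plane over $C_p$, its values are multiples of a single eigenvector
of $\rho_j(c_p)$.
\item $L(\rho_j)\to0$ as $j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $p$, and write $\ell=\ell_{\rho_j}(p)\in[0,\pi]$ and $U=\rho_j(c_p)$.

(1) The curve $u([0,2\pi]\times\{s\})$ joins a unit vector to its image under
$U$. By Cauchy--Schwarz,
$\frac12\int_0^{2\pi}|\partial_\theta u|^2d\theta\geq\ell^2/4\pi$. Integrating
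in $s$ and summing over $p$, we see that the bracket in \eqref{eq:eren} can
only increase as $r$ decreases.

(2) We have $\cos\ell=\max_{|v|=1}\re\langle Uv,v\rangle$. Diagonalizing $U$,
we find a unit vector $\xi$ with $U\xi=e^{i\tau}\xi$ and $|\tau|=\ell$. Set
$w_j(\theta,s):=e^{i\tau\theta/2\pi}\xi$ and extend by equivariance.

(3) Similarly, $\|1+U\|^2=2+2\cos\ell$. On the other hand
$\|1+\lambda(c_p)\|=2$, as one sees by testing on the indicator function of
$\{c_p,\dots,c_p^n\}$ for large $n$. Strong convergence gives $\ell\to0$.
\end{proof}

\section{Upper bound on the renormalized energy}\label{sec:upper}

\subsection{Almost orthonormal orbits}
The group $\Gamma$ is torsion-free, and its limit set is the whole circle
$\partial\HH$. Hence every open arc of $\partial\HH$ contains both fixed
points of some hyperbolic element of $\Gamma$ \cite[Section 5.3]{Beardon83}.

\begin{lem}\label{lem:orbit}
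There are unit vectors $v_j\in\mathbb{C}^{N_j}$ such that:
\begin{enumerate}
\item $\langle\rho_j(\gamma)v_j,v_j\rangle\to0$ for every $\gamma\neq1$;
\item if $c\neq1$ and $\xi_j$ is a unit eigenvector of $\rho_j(c)$, then
$\langle\rho_j(\gamma)v_j,\xi_j\rangle\to0$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By a diagonal argument, it is enough to treat the elements $\gamma$ of a
finite set $F\subset\Gamma\setminus\{1\}$. Choose $o\in\partial\HH$ fixed by
no element of $F$, and an open arc $I\ni o$ so small that
$\gamma I\subset J:=\partial\HH\setminus I$ for all $\gamma\in F$. Let
$a\in\Gamma$ be hyperbolic, with both fixed points in $I$. After replacing $a$
by a power, we have $a^kJ\subset I$ for all $k\neq0$, so the sets $a^kJ$ are
pairwise disjoint. Let $P_k$ be the orthogonal projection of $\ell^2(\Gamma)$
onto the functions supported in $\{\beta:\beta o\in a^kJ\}$. These projections
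have mutually orthogonal ranges.

Let $\gamma\in F$ and $\gamma_k:=a^k\gamma a^{-k}$. Since $\gamma_k$ maps the
complement of $a^kJ$ into $a^kJ$, we have $(1-P_k)\lambda(\gamma_k)(1-P_k)=0$.
Thus $|\langle\lambda(\gamma_k)f,f'\rangle|\leq\|P_kf\|+\|P_kf'\|$ for unit
vectors $f,f'$. Summing and using Cauchy--Schwarz,
\begin{equation}\label{eq:powers}
\Big\|\frac1n\sum_{k=1}^n\lambda(\gamma_k)\Big\|\leq\frac2{\sqrt n}.
\end{equation}
Now take for $v_j$ any unit eigenvector of $\rho_j(a)$. Then
$\langle\rho_j(\gamma_k)v_j,v_j\rangle$ does not depend on $k$, so for every
$n$,
$$\limsup_{j\to\infty}|\langle\rho_j(\gamma)v_j,v_j\rangle|\leq
\lim_{j\to\infty}\Big\|\frac1n\sum_{k=1}^n\rho_j(\gamma_k)\Big\|
\leq\frac2{\sqrt n}.$$

(2) Let $\omega_j$ be the eigenvalue of $\xi_j$. The elements $c^k\gamma$ are
distinct, so (1) gives, for every $n$,
\begin{align*}
|\langle\rho_j(\gamma)v_j,\xi_j\rangle|
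&=\Big|\Big\langle\frac1n\sum_{k=1}^n\omega_j^{-k}\rho_j(c^k\gamma)v_j,
\xi_j\Big\rangle\Big|\\
&\leq\Big|\frac1n\sum_{k=1}^n\omega_j^{-k}\rho_j(c^k\gamma)v_j\Big|
\xrightarrow[j\to\infty]{}\frac1{\sqrt n}.\qedhere
\end{align*}
\end{proof}

\subsection{An explicit equivariant map}

\begin{lem}\label{lem:partition}
For every $\epsilon>0$, there are Lipschitz functions $f_\gamma:\HH\to[0,1]$,
$\gamma\in\Gamma$, whose supports form a locally finite family, such that
$f_{\alpha\gamma}(\alpha x)=f_\gamma(x)$ for all $\alpha\in\Gamma$, and
$$\sum_\gamma f_\gamma^2=1,\qquad
\sum_\gamma|df_\gamma|^2\leq\Big(\frac12+\epsilon\Big)^2
\quad\text{almost everywhere.}$$
\end{lem}

\begin{proof}
The function $\phi(s):=\max(e^{-s/2}-e^{-R/2},0)$ satisfies, as $R\to\infty$,
$$\int_0^\infty\phi^2\sinh s\,ds=\frac R2+O(1),\qquad
\int_0^\infty(\phi')^2\sinh s\,ds=\frac R8+O(1).$$
So for $R$ large, a constant multiple $\Phi(x,y)$ of $\phi(\dist(x,y))$
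satisfies, for every $x\in\HH$,
$$\int_\HH\Phi(x,y)^2dy=1,\qquad
\int_\HH|d_x\Phi(x,y)|^2dy\leq\Big(\frac12+\epsilon\Big)^2.$$
Set $f_\gamma(x):=\|\Phi(x,\cdot)\|_{L^2(\gamma\mathbf{D})}$. This function is
Lipschitz and supported within distance $R$ of $\gamma\mathbf{D}$. By
Cauchy--Schwarz,
$|df_\gamma(x)|^2\leq\int_{\gamma\mathbf{D}}|d_x\Phi(x,y)|^2dy$ for almost
every $x$. It remains to sum over $\gamma$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\limsup_{j\to\infty}\Eren(S,\rho_j)\leq A/8$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and $k\geq1$. Put $r:=e^{-2k}$ and
$Z:=S_r\setminus S_{e^{-k}}$. With $w_j$, $v_j$, $f_\gamma$ as in the three
lemmas above, define $\rho_j$-equivariant maps $\HH\to\mathbb{C}^{N_j}$ by
\begin{equation}\label{eq:competitor}
u_j:=\sum_\gamma f_\gamma\,\rho_j(\gamma)v_j,\qquad
U_j:=\sin\Big(\frac\pi2\eta_k\Big)u_j+\cos\Big(\frac\pi2\eta_k\Big)w_j.
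\end{equation}
Thus $U_j=u_j$ over $S_{e^{-k}}$, and $U_j=w_j$ outside $S_r$.

On a compact subset of $\HH$, only finitely many $\gamma$ contribute to $u_j$.
The Gram matrix of the corresponding vectors $\rho_j(\gamma)v_j$ tends to the
identity by Lemma \ref{lem:orbit} (1). Hence, uniformly on $S_r$,
$$|u_j|\to1\qquad\text{and}\qquad|du_j|\leq\frac12+\epsilon+o(1).$$
By Lemma \ref{lem:orbit} (2), $\langle u_j,w_j\rangle\to0$ uniformly on the
rectangle $[0,2\pi]\times[k,2k]$ over each $C_p$, that is, on $Z$. It follows
that $|U_j|\to1$ uniformly on $S_r$, and that for large $j$,
$$|dU_j|\leq|du_j|+2|d\eta_k|+\mathbf{1}_Z|dw_j|
\quad\text{almost everywhere on }S_r.$$
By Lemma \ref{lem:cusp} (2) and (3), $\int_Z|dw_j|^2=2kL(\rho_j)\to0$.
Therefore $\varphi_j:=U_j/|U_j|$ is well defined for large $j$, and since
$|d\varphi_j|\leq|dU_j|/|U_j|$,
\begin{equation}\label{eq:upper}
\limsup_{j\to\infty}\sqrt{2\E(\varphi_j;S_r)}\leq
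\Big(\frac12+\epsilon\Big)\sqrt A+2\|d\eta_k\|_{L^2}.
\end{equation}
As $\varphi_j=w_j$ outside $S_r$, Lemma \ref{lem:cusp} (2) also gives
$$\Eren(\varphi_j)=\E(\varphi_j;S_r)-L(\rho_j)\log\frac1r
\leq\E(\varphi_j;S_r).$$

The map $\varphi_j$ is a locally Lipschitz section of the flat bundle over $S$
defined by $\rho_j$, and it is smooth outside $S_r$. Mollifying it near $S_r$
and dividing by the norm makes it smooth, and changes its renormalized energy
arbitrarily little. So $\Eren(S,\rho_j)\leq\E(\varphi_j;S_r)$. We conclude by
letting $\epsilon\to0$ and $k\to\infty$ in \eqref{eq:upper}.
\end{proof}

\section{From strong convergence to a lower bound}\label{sec:lower}

Let $p_t(x,y)$ be the heat kernel of $\HH$. We use the following standard
facts \cite{Chavel84}. The kernel is positive, symmetric, invariant under
isometries, and has integral $1$ in each variable. It has Gaussian decay, so
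$\sum_\gamma p_t(x,\gamma y)$ converges locally uniformly. Finally, the
semigroup $e^{t\Delta}$ which it defines on $L^2(\HH)$ has norm $e^{-t/4}$
\cite{McKean70}.

In this section, $u_j:\HH\to\mathbb{S}^{2N_j-1}$ are arbitrary smooth
$\rho_j$-equivariant maps.

\begin{prop}\label{prop:gap}
For every real-valued $\eta\in C_c^\infty(S)$,
$$\liminf_{j\to\infty}\int_S\eta^2|du_j|^2\geq
\frac14\int_S\eta^2-\int_S|d\eta|^2.$$
\end{prop}

\begin{proof}
We may assume that $\int_S\eta^2=1$. Set $\sigma_j:=\eta u_j$. Since
$|u_j|=1$,
$$m_j:=\int_S|d\sigma_j|^2=\int_S|d\eta|^2+\int_S\eta^2|du_j|^2,$$
and we must show that $\liminf m_j\geq\frac14$. For $t>0$ and $x,y\in\HH$, let
$$q_{t,x,y}:=\sum_\gamma p_t(x,\gamma y)\,\gamma\in\ell^1(\Gamma).$$

The formula $T_t\sigma(x):=\int_\HH p_t(x,y)\sigma(y)\,dy$ defines a semigroup
on bounded $\rho_j$-equivariant maps. Write
$(\sigma,\sigma'):=\int_S\langle\sigma,\sigma'\rangle$. Cutting $\HH$ into
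translates of $\mathbf{D}$ gives
$$(T_t\sigma,\sigma')=\int_{\mathbf{D}}\int_{\mathbf{D}}
\big\langle\rho_j(q_{t,x,y})\sigma(y),\sigma'(x)\big\rangle\,dy\,dx.$$
In particular $T_t$ is symmetric, because
$\rho_j(q_{t,x,y})^*=\rho_j(q_{t,y,x})$. Let $G(t):=(T_t\sigma_j,\sigma_j)$.
By Cauchy--Schwarz, $G(t)=(T_{t/2}\sigma_j,T_{t/2}\sigma_j)\geq G(t/2)^2$.
Since all derivatives of $\sigma_j$ are bounded on $\HH$, we also have
$G(t)=1+t(\Delta\sigma_j,\sigma_j)+o(t)=1-tm_j+o(t)$ as $t\to0$. Hence
\begin{equation}\label{eq:jensen}
e^{-tm_j}=\lim_{n\to\infty}G(2^{-n}t)^{2^n}\leq G(t)\leq
\int_{\mathbf{D}}\int_{\mathbf{D}}
\|\rho_j(q_{t,x,y})\|\,|\eta(x)\eta(y)|\,dy\,dx.
\end{equation}

Next we bound the corresponding norm for $\lambda$. Define $R_x$ on finitely
supported functions on $\Gamma$ by
$R_x\delta_\alpha:=p_1(\alpha^{-1}x,\cdot)\in L^2(\HH)$. For $t\geq2$, the
semigroup law gives
$$\langle\lambda(q_{t,x,y})\delta_\beta,\delta_\alpha\rangle
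=p_t(\alpha^{-1}x,\beta^{-1}y)
=\langle e^{(t-2)\Delta}R_y\delta_\beta,R_x\delta_\alpha\rangle_{L^2(\HH)}.$$
The case $t=2$, $x=y$ shows that
$\|R_x\|\leq\kappa(x):=\|q_{2,x,x}\|_{\ell^1}^{1/2}$, and $\kappa$ is a
continuous function on $S$. The general case then yields
\begin{equation}\label{eq:decay}
\|\lambda(q_{t,x,y})\|\leq e^{-(t-2)/4}\kappa(x)\kappa(y).
\end{equation}

Because $\|\rho(q)\|\leq\|q\|_{\ell^1}$ for every unitary representation
$\rho$, strong convergence extends from $\mathbb{C}[\Gamma]$ to
$\ell^1(\Gamma)$. Moreover $\int_{\mathbf{D}}\|q_{t,x,y}\|_{\ell^1}dy=1$, so
dominated convergence applies to the right side of \eqref{eq:jensen} as
$j\to\infty$. With \eqref{eq:decay}, we obtain for each $t\geq2$
$$\limsup_{j\to\infty}e^{-tm_j}\leq
e^{-(t-2)/4}\Big(\int_S\kappa|\eta|\Big)^2.$$
Taking $t$-th roots and letting $t\to\infty$ gives $\liminf m_j\geq\frac14$.
\end{proof}

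Neither strong convergence nor equivariance involves the conformal structure
of $S$, so we are free to change it. Write $\E_g$ for the energy computed with
a metric $g$.

\begin{cor}\label{cor:lower}
If $g$ is a Riemannian metric on $S$ equal to $\ghyp$ outside a compact set,
then
$$\sup_{r\in(0,1)}\ \liminf_{j\to\infty}\E_g(u_j;S_r)\geq\frac A8.$$
\end{cor}

\begin{proof}
The conformal class of $g$ defines a punctured Riemann surface with the same
Euler characteristic as $S$. Its hyperbolic metric $g'$ therefore has area
$A$. Apply Proposition \ref{prop:gap} to this surface, with $\eta=\eta_k$. By
conformal invariance of the energy, we get for large $k$
$$\liminf_{j\to\infty}2\E_g(u_j;S_{e^{-2k}})\geq
\frac14\int_S\eta_k^2\,dv_{g'}-\int_S|d\eta_k|^2.$$
The last integral can be computed with $\ghyp$, since $g=\ghyp$ on the support
of $d\eta_k$. By \eqref{eq:cutoff}, the right side tends to $A/4$ as
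$k\to\infty$.
\end{proof}

\section{From energy bounds to convergence of harmonic maps}\label{sec:proof}

We now prove the two assertions of Theorem \ref{thm:main}.

\subsection{Convergence of the renormalized energy}
By Lemma \ref{lem:cusp} (1) and Proposition \ref{prop:upper},
$\Eren(S,\rho_j)$ is finite for large $j$. We only consider such $j$. Choose
smooth $\rho_j$-equivariant maps $u_j:\HH\to\mathbb{S}^{2N_j-1}$ with
$\Eren(u_j)\leq\Eren(S,\rho_j)+\frac1j$. Corollary \ref{cor:lower} with
$g=\ghyp$, followed by Lemma \ref{lem:cusp} (1) and (3), gives
$$\frac A8\leq\sup_r\ \liminf_{j\to\infty}\E(u_j;S_r)
\leq\liminf_{j\to\infty}\Eren(S,\rho_j).$$
Together with Proposition \ref{prop:upper}, this proves that
$\Eren(S,\rho_j)\to A/8$.

\subsection{Convergence of the energy density}
Let $\psi_j$ be a harmonic representative of $(S,\rho_j)$, and let $dv$ be the
hyperbolic area measure.

\begin{prop}\label{prop:density}
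The measures $|d\psi_j|^2dv$ converge weakly to $\frac14dv$ as Radon measures
on $S$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cusp} and Proposition \ref{prop:upper},
$\limsup_j\int_{S_r}|d\psi_j|^2\leq A/4$ for every $r$. So the sequence is
weakly precompact, and any subsequential limit $\mu$ has total mass at most
$A/4$. In other words, $\nu:=\mu-\frac14dv$ is a finite signed measure with
$\nu(S)\leq0$. By Proposition \ref{prop:gap},
$$\int_S|d\eta|^2+\int_S\eta^2d\nu\geq0
\quad\text{for all }\eta\in C_c^\infty(S).$$
Take $\eta=\eta_k+t\zeta$, with $\zeta\in C_c^\infty(S)$ and $t\in\mathbb{R}$,
and let $k\to\infty$. By \eqref{eq:cutoff},
$$\nu(S)+2t\int_S\zeta\,d\nu
+t^2\Big(\int_S|d\zeta|^2+\int_S\zeta^2d\nu\Big)\geq0.$$
Since $\nu(S)\leq0$ and $t$ is arbitrary, $\int_S\zeta\,d\nu=0$. Thus $\nu=0$.
\end{proof}

\subsection{Convergence of the pullback metric}
Since $\Eren(\psi_j)$ is finite and minimal, $\psi_j$ minimizes the energy
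under variations with compact support in $S$. It therefore solves the harmonic
map equation $\Delta\psi=-|d\psi|^2\psi$. We need estimates for this equation
which are uniform in the dimension. In the next lemma, $B_r\subset\mathbb{R}^2$
is the closed disk of radius $r$ centered at $0$, with the flat metric.

\begin{lem}\label{lem:reg}
There are constants $\varepsilon_0>0$ and $M_m$, $m\geq1$, independent of $N$,
such that every smooth harmonic map $\psi:B_1\to\mathbb{S}^{2N-1}$ with
$\int_{B_1}|d\psi|^2<\varepsilon_0$ satisfies
$\|\psi\|_{C^m(B_{1/4})}\leq M_m$ for all $m$.
\end{lem}

\begin{proof}
For real functions $f$, $r'<r$ and $m\geq1$, we have the interior estimates
\cite[Theorems 3.9 and 4.6]{GT}
\begin{align}
\|f\|_{C^{1,1/2}(B_{r'})}
&\leq C\big(\|f\|_{C^0(B_r)}+\|\Delta f\|_{C^0(B_r)}\big),\label{eq:c1}\\
\|f\|_{C^{m+1,1/2}(B_{r'})}
&\leq C\big(\|f\|_{C^0(B_r)}+\|\Delta f\|_{C^{m-1,1/2}(B_r)}\big),
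\label{eq:schauder}
\end{align}
where $C$ depends on $m,r,r'$. They also hold for $\mathbb{C}^N$-valued $f$,
with constants independent of $N$: apply them to $\re\langle f,v\rangle$, and
take the supremum over unit vectors $v$.

Suppose first that a harmonic map satisfies $|d\psi|\leq2$ on $B_1$ and
$|d\psi(0)|=1$. Then $|\Delta\psi|\leq4$, so by \eqref{eq:c1},
$|d\psi|\geq\frac12$ on a disk of universal radius. Hence
$\int_{B_1}|d\psi|^2\geq\varepsilon_0$ for a universal $\varepsilon_0>0$.

Now let $\psi$ be as in the statement, with this $\varepsilon_0$. Let $x_0$
maximize $(1-|x|)|d\psi(x)|$ on $B_1$. If the maximum were at least $2$, then
$\delta:=|d\psi(x_0)|^{-1}$ would be at most $\frac12(1-|x_0|)$, and we would
have $|d\psi|\leq2/\delta$ on the disk of radius $\delta$ around $x_0$. The
map $x\mapsto\psi(x_0+\delta x)$ would then contradict the previous paragraph.
So $|d\psi|\leq4$ on $B_{1/2}$, and \eqref{eq:c1} bounds $\psi$ in $C^{1,1/2}$
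on smaller disks. Finally, a $C^{m,1/2}$ bound on $\psi$ gives a
$C^{m-1,1/2}$ bound on $\Delta\psi=-|d\psi|^2\psi$, hence by
\eqref{eq:schauder} a $C^{m+1,1/2}$ bound on $\psi$ on any smaller disk. We
conclude by induction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Every point of $S$ is the center of a closed conformal disk $B$ with
$\Area(B,\ghyp)<4\varepsilon_0$. By Proposition \ref{prop:density},
$\int_B|d\psi_j|^2<\varepsilon_0$ for large $j$. By Lemma \ref{lem:reg}, the
tensors $\psi_j^*\geucl$ are then bounded in every $C^m$ norm on compact
subsets of $S$. By Arzel\`a--Ascoli, it suffices to show that any smooth
subsequential limit $h$ of these tensors equals $\frac18\ghyp$.

Proposition \ref{prop:density} gives $\tr_{\ghyp}h=\frac14$. So we can write
$$h=\ghyp\big((\tfrac18\mathrm{Id}+Q)\,\cdot\,,\cdot\big),$$
where $Q$ is a field of symmetric trace-free endomorphisms of $TS$. For a
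nonnegative $\zeta\in C_c^\infty(S)$ and $t>0$, consider
$$g_t:=\ghyp(e^{t\zeta Q}\,\cdot\,,\cdot).$$
This metric equals $\ghyp$ outside a compact set, and its area measure is
$dv$. Along our subsequence, $2\E_{g_t}(\psi_j;S_r)$ tends to
$\int_{S_r}\tr_{g_t}h$, and $\tr_{g_t}h\geq0$. Corollary \ref{cor:lower}
therefore gives
$$\frac A4\leq\int_S\tr_{g_t}h
=\int_S\tr\big(e^{-t\zeta Q}(\tfrac18\mathrm{Id}+Q)\big)
=\frac A4-t\int_S\zeta\tr(Q^2)+O(t^2).$$
Letting $t\to0$, we find that $\int_S\zeta\tr(Q^2)\leq0$ for every such
$\zeta$. Hence $Q=0$ and $h=\frac18\ghyp$.
\end{proof}

\begin{thebibliography}{MRVS22}

\bibitem[ALRT25]{ALRT25}
M. Ancona, F. Labourie, A. Roig-Sanchis and J. Toulisse.
Minimal surfaces with negative curvature in large dimensional spheres.
arXiv:2510.18618.

\bibitem[And79]{Anderson79}
J. Anderson.
Extensions, restrictions, and representations of states on $C^*$-algebras.
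\emph{Trans. Amer. Math. Soc.}, 249:303--329, 1979.

\bibitem[BBH94]{BBH94}
F. Bethuel, H. Brezis and F. H\'elein.
\emph{Ginzburg--Landau vortices}. Birkh\"auser, 1994.

\bibitem[BC19]{BC19}
C. Bordenave and B. Collins.
Eigenvalues of random lifts and polynomials of random permutation matrices.
\emph{Ann. of Math.}, 190:811--875, 2019.

\bibitem[BCG91]{BCG91}
G. Besson, G. Courtois and S. Gallot.
Volume et entropie minimale des espaces localement sym\'etriques.
\emph{Invent. Math.}, 103:417--445, 1991.

\bibitem[Bea83]{Beardon83}
A. F. Beardon.
\emph{The geometry of discrete groups}. Springer, 1983.

\bibitem[Cha84]{Chavel84}
I. Chavel.
\emph{Eigenvalues in Riemannian geometry}. Academic Press, 1984.

\bibitem[CLS25]{CLS25}
R. Caniato, X. Li and A. Song.
Area rigidity for the regular representation of surface groups.
arXiv:2508.19480.

\bibitem[CM14]{CM14}
B. Collins and C. Male.
The strong asymptotic freeness of Haar and deterministic matrices.
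\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 47:147--163, 2014.

\bibitem[CS91]{CS91}
M. Cowling and T. Steger.
The irreducibility of restrictions of unitary representations to lattices.
\emph{J. Reine Angew. Math.}, 420:85--98, 1991.

\bibitem[dlH85]{dlH85}
P. de la Harpe.
Reduced $C^*$-algebras of discrete groups which are simple with a unique trace.
In \emph{Lecture Notes in Math.} 1132, pages 230--253. Springer, 1985.

\bibitem[ES64]{ES64}
J. Eells and J. H. Sampson.
Harmonic mappings of Riemannian manifolds.
\emph{Amer. J. Math.}, 86:109--160, 1964.

\bibitem[GT83]{GT}
D. Gilbarg and N. S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Second edition, Springer, 1983.

\bibitem[Hid23]{Hide23}
W. Hide.
Effective lower bounds for spectra of random covers and random unitary bundles.
arXiv:2305.04584.

\bibitem[HM23]{HM23}
W. Hide and M. Magee.
Near optimal spectral gaps for hyperbolic surfaces.
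\emph{Ann. of Math.}, 198:791--824, 2023.

\bibitem[HMN25]{HMN25}
W. Hide, J. Moy and F. Naud.
On the spectral gap of negatively curved surface covers.
arXiv:2502.10733.

\bibitem[HT05]{HT05}
U. Haagerup and S. Thorbj{\o}rnsen.
A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$
is not a group.
\emph{Ann. of Math.}, 162:711--775, 2005.

\bibitem[KS20]{KS20}
M. Karpukhin and D. Stern.
Min-max harmonic maps and a new characterization of conformal eigenvalues.
arXiv:2004.04086.

\bibitem[LM25]{LM25}
L. Louder and M. Magee, with an appendix by W. Hide and M. Magee.
Strongly convergent unitary representations of limit groups.
\emph{J. Funct. Anal.}, 288:110803, 2025.

\bibitem[McK70]{McKean70}
H. P. McKean.
An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature.
\emph{J. Differential Geom.}, 4:359--366, 1970.

\bibitem[MRVS22]{MRVS22}
A. Monteil, R. Rodiac and J. Van Schaftingen.
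Renormalised energies and renormalisable singular harmonic maps into a compact
manifold on planar domains.
\emph{Math. Ann.}, 383:1061--1125, 2022.

\bibitem[Pow75]{Powers75}
R. T. Powers.
Simplicity of the $C^*$-algebra associated with the free group on two
generators.
\emph{Duke Math. J.}, 42:151--156, 1975.

\bibitem[Sch84]{Schoen84}
R. Schoen.
Analytic aspects of the harmonic map problem.
In \emph{Seminar on nonlinear partial differential equations}, MSRI Publ. 2,
pages 321--358. Springer, 1984.

\bibitem[Son24]{Song}
A. Song.
Random harmonic maps into spheres.
arXiv:2402.10287.

\bibitem[SU81]{SU81}
J. Sacks and K. Uhlenbeck.
The existence of minimal immersions of 2-spheres.
\emph{Ann. of Math.}, 113:1--24, 1981.

\bibitem[vH25]{vH25}
R. van Handel.
The strong convergence phenomenon.
arXiv:2507.00346.

\bibitem[Zar22]{Zargar22}
M. Zargar.
Random flat bundles and equidistribution.
arXiv:2210.09547.

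\end{thebibliography}

\end{document}
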